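\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ann}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\fh}{\widehat f}
\newcommand{\sh}{\widehat\sigma}
\newcommand{\rh}{\widehat r}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pto}{\overset{p}{\longrightarrow}}

\begin{document}
\title{A short proof of consistency for the Mack bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mack bootstrap is a standard tool for estimating quantiles of a claims reserve. Steinmetz and Jentsch proved that it is asymptotically valid when the family of distributions used for future claims is the true one, and that it nevertheless misrepresents the estimation uncertainty.

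We give a short and self-contained proof. Summed by development year, the process part and the estimation part of the bootstrap error are both orthogonal series. A single variance bound for each series then replaces all remainder calculations. The validity theorem follows in the Mallows metric and without any condition on third or fourth moments. Two examples show that the separate limit theorems for the two parts each need a hypothesis that is absent from their original statements.
\end{abstract}

\maketitle

\section{Introduction}

A non-life insurer must set money aside for claims that have occurred but are not yet fully paid. The chain ladder method gives a point forecast of this reserve, and \citet{Mack93} supplied a model in which its standard error can be computed. Solvency, however, is a question about quantiles. To estimate them, \citet{EV06} combined a resampling of residuals with a parametric simulation of future claims. This procedure is known as the Mack bootstrap.

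Its mathematical justification is recent. \citet{SJ22} developed limit theory for Mack's model as the loss triangle grows. Building on this, \citet{SJ23} proved that the Mack bootstrap is asymptotically valid (their Theorem 4.11), by deriving limits for its process part (Theorem 4.8) and its estimation part (Theorem 4.10). We mark numbers from that paper by the prefix SJ. All such numbers, and all comments on hypotheses, refer to the arXiv version of March 2023. The proof there cuts each part into a finite main term and two remainders, and expands the second moments of the four remainders one by one. We know of no other proof. Related work includes the large exposure asymptotics of \citet{EL24} for triangles of fixed size and the continuous-time bootstrap of \citet{Bar24}.

In this paper, we prove these results without estimating any of those remainders. The argument rests on three observations.
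\begin{itemize}
\item[(i)] Summed by columns, both parts of the bootstrap error are orthogonal series.
\item[(ii)] The errors of all estimated development factors have a sum that tends to zero. Hence all products of estimated factors are uniformly close to the true products.
\item[(iii)] If the terms of an orthogonal series converge jointly in distribution, and its variance is asymptotically no larger than that of the limit series, then Fatou's lemma already controls its tail.
\end{itemize}
We obtain Theorem SJ-4.11 with a stronger conclusion and under fewer assumptions. The failure of the bootstrap for the estimation part follows from one covariance, so the conditional central limit theory of \citet{SJ22} is not needed. Theorems SJ-4.8 and SJ-4.10 are proved after one correction each. Remark \ref{rem:compare} states the corrections, and Appendix \ref{app:ex} shows that the uncorrected statements are false.

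Several ingredients are classical. Recursions over development years for the total reserve appear in \citet{Mur94} and \citet{Mack99}, telescoping of products of development factors in \citet{Mack93} and \citet{Gis19}, and product formulas for independently resampled factors in \citet{BBMW06}. Observation (iii) is a variant of the Riesz--Scheff\'e argument. The use of the Mallows metric for the bootstrap goes back to \citet{BF81}, and convergence of Markov chains with converging kernels was studied by \citet{Karr75}. The framework, the splitting into two parts and the use of Lyapunov's theorem are those of Steinmetz and Jentsch.

Section \ref{sec:model} describes the model and Section \ref{sec:boot} the bootstrap. The theorems are stated in Section \ref{sec:main}, and Section \ref{sec:concl} concludes. Appendices \ref{app:aux} and \ref{app:proofs} contain the complete proofs.

\section{The Chain Ladder Model}\label{sec:model}

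\subsection{Asymptotic framework}

Let $C_{i,j}$ be the cumulative claims of accident year $i$ after $j$ development years. The current year $I$ is fixed, and the triangle grows by adding $n$ older accident years. It is convenient to number the rows by their age. Thus we put
\[
N=I+n,\qquad X_{i,j}=C_{I-i,j},\qquad F_{i,j}=X_{i,j+1}/X_{i,j},\qquad Q_i=X_{i,i}\qquad(i,j\ge0).
\]
The data are $\mathcal D_N=(X_{i,j}:0\le j\le i\le N)$, and their diagonal is $\cQ_N=(Q_0,\dots,Q_N)$. We write $\cQ_\infty=(Q_i)_{i\ge0}$. The reserve is $R_N=\sum_{i=0}^N(X_{i,N}-Q_i)$. All limits are for $N\to\infty$.

\subsection{Stochastic assumptions}

\begin{ann}[Claims]\label{A:claims}
The rows $(X_{i,j})_{j\ge0}$ are independent and identically distributed Markov chains on $(0,\infty)$, with $X_{i,0}\ge1$, $EX_{i,0}^2<\infty$ and
\[
E(F_{i,j}\mid X_{i,j})=f_j,\qquad \Var(F_{i,j}\mid X_{i,j})=\sigma_j^2/X_{i,j}.
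\]
\end{ann}

\begin{ann}[Parameters and support]\label{A:par}
We have $f_j\ge1$, $\sum_j(f_j-1)<\infty$ and $\sigma_0>0$. For some $\epsilon\in(0,1]$, all $F_{i,j}\ge\epsilon$ almost surely, and $\sum_j(j+1)^2\sigma_j^2\epsilon^{-j}<\infty$.
\end{ann}

Assumption \ref{A:claims} is the model of Assumptions SJ-2.2 and SJ-2.3, with the dependence structure written out as it is used in the proofs of \citet{SJ23}. Assumption \ref{A:par} combines SJ-2.4 and SJ-4.2; the value $\epsilon>1$ is impossible because $f_j\to1$. We write $\mu_j=EX_{0,j}=\mu_0\prod_{k<j}f_k$.

\subsection{Estimation and prediction}

For $j<N$, let
\[
S_j=\sum_{i=j+1}^NX_{i,j},\qquad
\fh_j=\frac1{S_j}\sum_{i=j+1}^NX_{i,j+1},\qquad
\sh_j^2=\frac{\sum_{i=j+1}^NX_{i,j}(F_{i,j}-\fh_j)^2}{N-j-1},\qquad
v_j=\frac{\sh_j^2}{S_j},
\]
except that $\sh_{N-1}=0$. Their dependence on $N$ is suppressed. For $j\ge N$, we set $\fh_j=1$ and $\sh_j=v_j=0$. For a real sequence $x=(x_j)_{j\ge0}$ with $\sum_j|x_j-1|<\infty$, define
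\[
M_j(x)=\sum_{i=0}^jQ_i\prod_{k=i}^{j-1}x_k,\qquad B_j(x)=\prod_{l>j}x_l,
\]
and abbreviate $M_j=M_j(f)$ and $B_j=B_j(f)$. The chain ladder forecast of $R_N$ is $\widehat R_N=M_N(\fh)-\sum_{i=0}^NQ_i$. The predictive root splits into a process part and an estimation part,
\[
R_N-\widehat R_N=U_N+W_N,\qquad U_N=\sum_{i=0}^NX_{i,N}-M_N,\qquad W_N=M_N-M_N(\fh).
\]

\section{Mack's Bootstrap Scheme}\label{sec:boot}

Fix a measurable family of laws $H(m,v)$ on $(0,\infty)$, indexed by their mean $m>0$ and variance $v\ge0$. The symbols $P^*$, $E^*$, $\Var^*$ and $\cL^*$ refer to the following experiment, given the data.

\begin{itemize}
\item[Step 1.] Pool the residuals $\rh_{i,j}=\sqrt{X_{i,j}}(F_{i,j}-\fh_j)/\sh_j$, $j<i\le N$, of all columns with $\sh_j>0$. Center and scale the pool to mean zero and variance one.
\item[Step 2.] Draw $r^*_{i,j}$ independently and uniformly from the pool. For $j<N$, put
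\begin{equation}\label{eq:fstar}
f_j^*=\fh_j+\sqrt{v_j}\,\zeta_j^*,\qquad \zeta_j^*=\sum_{i=j+1}^N\sqrt{X_{i,j}/S_j}\;r^*_{i,j},
\end{equation}
and let $f_j^*=1$ for $j\ge N$. If the pool is empty, all $v_j$ vanish and $f^*=\fh$.
\item[Step 3.] Given $f^*$, generate the rows independently from $X^*_{i,i}=Q_i$ by $X^*_{i,j+1}=X^*_{i,j}F^*_{i,j}$ for $i\le j<N$. Here $F^*_{i,j}$ is drawn from $H(f_j^*,\sh_j^2/X^*_{i,j})$.
\item[Step 4.] With $R_N^*=\sum_{i=0}^N(X^*_{i,N}-Q_i)$, return
\[
R_N^*-\widehat R_N=U_N^*+W_N^*,\qquad U_N^*=\sum_{i=0}^NX^*_{i,N}-M_N(f^*),\qquad W_N^*=M_N(f^*)-M_N(\fh).
\]
\end{itemize}

Under $P^*$, the $f_j^*$ are independent with means $\fh_j$ and variances $v_j$. The bootstrap diagonal equals the observed one by construction.

\begin{rem}[Non-positive factors]
Step 3 makes sense only on the event $A=\{f_j^*>0\text{ for all }j\}$, which \citet{SJ23} take for granted. Off $A$, we set $F^*_{i,j}=f^*_j$ for all $i\le j<N$. We shall see that $P^*(A)\to1$ in probability, so this choice has no effect on weak limits.
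\end{rem}

\section{Asymptotic Theory for the Mack Bootstrap}\label{sec:main}

The Mallows distance $d_2$ between two laws is the infimum of $(E|Y-Z|^2)^{1/2}$ over all pairs $(Y,Z)$ having these laws as marginals. For laws on $\mathbb R$ with finite variance, $d_2$-convergence is equivalent to weak convergence together with convergence of second moments \citep[Lemma 8.3]{BF81}. Beyond this fact, we use only textbook probability.

\subsection{Conditional asymptotics for the predictive root}

The benchmark for the bootstrap is the conditional law $\cG_1$, given $\cQ_\infty$, of
\[
U=\sum_{i\ge0}Q_i\Big(\prod_{j\ge i}F_{i,j}-\prod_{j\ge i}f_j\Big).
\]
This limit was identified by \citet{SJ22}. We reprove what we need.

\begin{thm}[Benchmark]\label{T:bench}
Under Assumptions \ref{A:claims} and \ref{A:par}, the law $\cG_1$ is well defined, with mean zero and variance $V=\sum_j\sigma_j^2M_jB_j^2<\infty$ almost surely. Moreover, $d_2(\cL(U_N\mid\cQ_N),\cG_1)\to0$ almost surely, and $EW_N^2\to0$.
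\end{thm}

\subsection{Bootstrap asymptotics: process uncertainty}

The next condition restates Assumptions SJ-4.6 and SJ-4.7.

\begin{ann}[Correct and continuous family]\label{A:fam}
For all $j$ and $x>0$, the law of $F_{i,j}$ given $X_{i,j}=x$ is $H(f_j,\sigma_j^2/x)$, and $H$ is weakly continuous at $(f_j,\sigma_j^2/x)$.
\end{ann}

\begin{thm}[Process part]\label{T:proc}
Under Assumptions \ref{A:claims}, \ref{A:par} and \ref{A:fam}, we have $E^*U_N^*=0$, $\Var^*U_N^*\pto V$ and $d_2(\cL^*(U_N^*),\cG_1)\pto0$. Hence $d_2(\cL^*(U_N^*),\cL(U_N\mid\cQ_N))\pto0$.
\end{thm}

\subsection{Bootstrap asymptotics: estimation uncertainty}

Only the central limit theorem needs higher moments. We use the last part of Assumption SJ-4.9.

\begin{ann}[Bounded kurtosis]\label{A:kurt}
There is $\kappa<\infty$ with $E[X_{0,j}^2(F_{0,j}-f_j)^4]\le\kappa\sigma_j^4$ for all $j$.
\end{ann}

\begin{thm}[Estimation part]\label{T:est}
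Let Assumptions \ref{A:claims} and \ref{A:par} hold.
\begin{itemize}
\item[(i)] We have $E^*W_N^*=0$ and $\Var^*W_N^*\pto0$.
\end{itemize}
If $\epsilon=1$, suppose further that
\begin{equation}\label{eq:extra}
\sum_j(j+1)^{3/2}\sigma_j<\infty .
\end{equation}
For $\epsilon<1$, this holds automatically, since $\sigma_j^2=O(\epsilon^j)$.
\begin{itemize}
\item[(ii)] Under Assumption \ref{A:kurt},
\[
d_2\big(\cL^*(\sqrt N\,W_N^*),\mathcal N(0,\widetilde\Xi)\big)\pto0,\qquad\text{where}\quad
\widetilde\Xi=\sum_{j\ge0}\frac{\sigma_j^2}{\mu_j}M_j^2B_j^2<\infty\quad\text{a.s.}
\]
\item[(iii)] The distance $d_2\big(\cL^*(\sqrt N\,W_N^*),\cL(\sqrt N\,W_N\mid\cQ_N)\big)$ does not tend to zero in probability.
\end{itemize}
\end{thm}

Expanding $M_j^2$ turns $\widetilde\Xi$ into the multiple sum displayed in Theorem SJ-4.10. The factor $\sqrt{N+1}$ used there is asymptotically equivalent to $\sqrt N$.

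\subsection{Bootstrap asymptotics for the whole predictive root}

\begin{thm}[Validity of the Mack bootstrap]\label{T:main}
Under Assumptions \ref{A:claims}, \ref{A:par} and \ref{A:fam}, the parts $U_N^*$ and $W_N^*$ are uncorrelated under $P^*$, and
\[
d_2\big(\cL^*(R_N^*-\widehat R_N),\cG_1\big)\pto0,\qquad
d_2\big(\cL^*(R_N^*-\widehat R_N),\cL(R_N-\widehat R_N\mid\cQ_N)\big)\pto0 .
\]
\end{thm}

\begin{rem}[Comparison with the original statements]\label{rem:compare}\
\begin{itemize}
\item[(i)] Theorem \ref{T:main} contains Theorem SJ-4.11. It upgrades weak convergence to $d_2$-convergence, and it drops Assumptions SJ-2.5 and SJ-4.9 on higher moments and on uniform bounds for the estimators.
\item[(ii)] Theorem \ref{T:proc} gives all conclusions of Theorem SJ-4.8. The support condition SJ-4.2 is not listed in that theorem, but is invoked in its proof. Without it the theorem is false; see Section \ref{ex:1}.
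\item[(iii)] For every $\epsilon<1$, Theorem \ref{T:est} contains Theorem SJ-4.10. In the boundary case $\epsilon=1$, we have added \eqref{eq:extra}. The original proof replaces $(N+1)/(N-j)$ by $1$ in a sum over $j<N$, and for $\epsilon=1$ the theorem is false without some additional condition; see Section \ref{ex:2}.
\end{itemize}
\end{rem}

\section{Conclusion}\label{sec:concl}

The validity of the Mack bootstrap follows from an orthogonal expansion by development year, summable estimation errors and Fatou's lemma. Of the resampled factors $f_j^*$, the proof of Theorem \ref{T:main} uses only their independence and their first two moments. It therefore also covers a parametric version of Step 2. With $f^*=\fh$, the proof of Theorem \ref{T:proc} covers the process part of the alternative bootstrap in Theorem SJ-6.1. We have not treated the estimation part of that alternative scheme.

\begin{thebibliography}{99}
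\bibitem[Baradel(2024)]{Bar24} Baradel, N. (2024). Continuous-time modeling and bootstrap for chain-ladder reserving. arXiv:2406.03252.
\bibitem[Bickel and Freedman(1981)]{BF81} Bickel, P.~J. and Freedman, D.~A. (1981). Some asymptotic theory for the bootstrap. \emph{Annals of Statistics}, 9:1196--1217.
\bibitem[Buchwalder et~al.(2006)]{BBMW06} Buchwalder, M., B\"uhlmann, H., Merz, M. and W\"uthrich, M.~V. (2006). The mean square error of prediction in the chain ladder reserving method (Mack and Murphy revisited). \emph{ASTIN Bulletin}, 36:521--542.
\bibitem[England and Verrall(2006)]{EV06} England, P.~D. and Verrall, R.~J. (2006). Predictive distributions of outstanding liabilities in general insurance. \emph{Annals of Actuarial Science}, 1:221--270.
\bibitem[Engler and Lindskog(2024)]{EL24} Engler, N. and Lindskog, F. (2024). Mack's estimator motivated by large exposure asymptotics in a compound Poisson setting. \emph{ASTIN Bulletin}, 54:310--326.
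\bibitem[Gisler(2019)]{Gis19} Gisler, A. (2019). The reserve uncertainties in the chain ladder model of Mack revisited. \emph{ASTIN Bulletin}, 49:787--821.
\bibitem[Karr(1975)]{Karr75} Karr, A.~F. (1975). Weak convergence of a sequence of Markov chains. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 33:41--48.
\bibitem[Mack(1993)]{Mack93} Mack, T. (1993). Distribution-free calculation of the standard error of chain ladder reserve estimates. \emph{ASTIN Bulletin}, 23:213--225.
\bibitem[Mack(1999)]{Mack99} Mack, T. (1999). The standard error of chain ladder reserve estimates: recursive calculation and inclusion of a tail factor. \emph{ASTIN Bulletin}, 29:361--366.
\bibitem[Murphy(1994)]{Mur94} Murphy, D.~M. (1994). Unbiased loss development factors. \emph{Proceedings of the Casualty Actuarial Society}, 81:154--222.
\bibitem[Steinmetz and Jentsch(2022)]{SJ22} Steinmetz, J. and Jentsch, C. (2022). Asymptotic theory for Mack's model. \emph{Insurance: Mathematics and Economics}, 107:223--268.
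\bibitem[Steinmetz and Jentsch(2023)]{SJ23} Steinmetz, J. and Jentsch, C. (2023). Bootstrap consistency for the Mack bootstrap. arXiv:2303.05913. Journal version: \emph{Insurance: Mathematics and Economics}, 115 (2024), 83--121.
\end{thebibliography}

\appendix

\section{Auxiliary results for Section \ref{sec:main}}\label{app:aux}

Assumptions \ref{A:claims} and \ref{A:par} are in force in Appendices \ref{app:aux} and \ref{app:proofs}. The letter $c$ denotes finite constants independent of $j$ and $N$. Let $\cF_j$ be the $\sigma$-field generated by the columns $0,\dots,j$ of all rows.

\subsection{Summation by columns}

Let $x_j=1$ for $j\ge N$. Since $M_{j+1}(x)=x_jM_j(x)+Q_{j+1}$, induction gives
\begin{equation}\label{eq:rec}
t_0=Q_0,\quad t_{j+1}=x_jt_j+Q_{j+1}+\eta_j\ \ (j<N)\qquad\Longrightarrow\qquad t_N-M_N(x)=\sum_{j<N}\eta_jB_j(x).
\end{equation}
The choice $t_j=M_j(y)$ yields
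\begin{equation}\label{eq:tel}
M_N(y)-M_N(x)=\sum_{j<N}(y_j-x_j)M_j(y)B_j(x).
\end{equation}
Since $f_k\ge1$, we have $|\prod_kx_k/f_k-1|\le\prod_k(1+|x_k-f_k|)-1$ over any set of indices. Hence, for all $j$,
\begin{equation}\label{eq:stab}
\sum_k|x_k-f_k|\le\delta\qquad\Longrightarrow\qquad
\Big|\frac{M_j(x)}{M_j}-1\Big|\le e^\delta-1,\quad\Big|\frac{B_j(x)}{B_j}-1\Big|\le e^\delta-1 .
\end{equation}

\subsection{Parameter estimators}

The martingale $X_{0,j}/\mu_j$ has increments of variance $\sigma_j^2\mu_j/\mu_{j+1}^2\le\sigma_j^2$, so it is bounded in $L^2$. Also $1\le\mu_j\le c$, $1\le B_j\le c$ and $M_j\ge1$. Doob's and Minkowski's inequalities give
\begin{equation}\label{eq:mom}
E\sup_jX_{0,j}^2<\infty,\qquad EM_j^2\le c(j+1)^2 .
\end{equation}
In particular, $V$ and $\widetilde\Xi$ have finite expectations. For $j<N$, the model and the identity
\begin{equation}\label{eq:ss}
(N-j-1)\sh_j^2=\sum_{i=j+1}^NX_{i,j}(F_{i,j}-f_j)^2-S_j(\fh_j-f_j)^2
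\end{equation}
give Mack's formulas
\begin{equation}\label{eq:mack}
E(\fh_j\mid\cF_j)=f_j,\qquad\Var(\fh_j\mid\cF_j)=\sigma_j^2/S_j,\qquad E(\sh_j^2\mid\cF_j)\le\sigma_j^2 .
\end{equation}

\begin{lem}[Summable estimation errors]\label{L:est}
For $j<N$,
\begin{equation}\label{eq:mse}
E(\fh_j-f_j)^2+Ev_j\le c\,\sigma_j^2/(N-j).
\end{equation}
Moreover,
\begin{equation}\label{eq:sum}
\delta_N:=\sum_j\big(|\fh_j-f_j|+\sqrt{v_j}\big)\pto0,\qquad
\sum_j\big(|\sh_j^2-\sigma_j^2|M_j+v_jM_j^2\big)\pto0,
\end{equation}
and, under \eqref{eq:extra},
\begin{equation}\label{eq:sum2}
\sum_j\big|Nv_j-\sigma_j^2/\mu_j\big|M_j^2\pto0 .
\end{equation}
\end{lem}

\begin{proof}
Use the identity $\frac1F=\frac1f-\frac{F-f}{f^2}+\frac{(F-f)^2}{f^2F}$ together with $F_{0,j}\ge\epsilon$ and $X_{0,j}\ge\epsilon^j$. It gives $E(1/F_{0,j}\mid\cF_j)\le1+\sigma_j^2\epsilon^{-j-1}$, and hence
\[
E(1/X_{0,j})\le\prod_k(1+\sigma_k^2\epsilon^{-k-1})<\infty .
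\]
By convexity, $E(1/S_j)\le c/(N-j)$. Now \eqref{eq:mse} follows from \eqref{eq:mack}.

Fix $j$. By \eqref{eq:mse}, $\fh_j\pto f_j$ and $v_j\pto0$. The last term in \eqref{eq:ss} has mean $\sigma_j^2$, so the law of large numbers gives $\sh_j^2\pto\sigma_j^2$ and $Nv_j\pto\sigma_j^2/\mu_j$. Thus every term of the three series tends to zero in probability.

The variable $M_j$ depends on the rows $i\le j$, while $\sh_j$ and $v_j$ depend on the rows $i>j$. They are therefore independent. Note also that $N/(N-j)\le j+1$ for $j<N$. Hence the $j$th terms of the three series have expectations at most
\[
c(\sigma_j+f_j-1),\qquad c(j+1)^2\sigma_j^2,\qquad c(j+1)^3\sigma_j^2 .
\]
These bounds are summable: the first by the Cauchy--Schwarz inequality, the last under \eqref{eq:extra}. For each of the series $\sum_jY_{N,j}$, dominated convergence gives $E\min(1,\sum_jY_{N,j})\le\sum_jE\min(1,Y_{N,j})\to0$.
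\end{proof}

\subsection{Orthogonal series}

\begin{lem}[Convergence of orthogonal series]\label{L:orth}
Let $Z^{(N)}=\sum_jZ_{N,j}$ and $Z=\sum_jZ_j$ be $L^2$-convergent series, each with pairwise orthogonal terms. Suppose that $(Z_{N,j})_{j\le K}\to(Z_j)_{j\le K}$ in distribution for every $K$, and that $\limsup_NE(Z^{(N)})^2\le EZ^2$. Then $d_2(\cL(Z^{(N)}),\cL(Z))\to0$.
\end{lem}

\begin{proof}
Fatou's lemma gives $\liminf_NEZ_{N,j}^2\ge EZ_j^2$ for every $j$. Summing shows $E(Z^{(N)})^2\to EZ^2$. Subtracting the terms $j\le K$ shows
\[
\limsup_NE\Big(\sum_{j>K}Z_{N,j}\Big)^2\le\sum_{j>K}EZ_j^2 .
\]
The right side vanishes as $K\to\infty$, and the sums over $j\le K$ converge in distribution. Hence $Z^{(N)}\to Z$ in distribution as well.
\end{proof}

\subsection{Residuals}

The following lemma is not needed for Theorems \ref{T:proc} and \ref{T:main}.

\begin{lem}[Fourth moment of the pool]\label{L:res}
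Under Assumption \ref{A:kurt}, $E^*(r^*_{1,0})^4=O_P(1)$.
\end{lem}

\begin{proof}
Let $J=\{j\le N-2:\sigma_j>0\}$; other columns almost surely contribute no residuals. Fix $j\in J$, put $m=N-j$, and consider the vectors with coordinates
\[
e_i=\sqrt{X_{i,j}}\,(F_{i,j}-f_j)/\sigma_j,\qquad a_i=\sqrt{X_{i,j}/S_j}\qquad(j<i\le N).
\]
Then $a$ is an $\cF_j$-measurable unit vector. Let $\rho=e-(a\cdot e)a$ be the projection of $e$ orthogonal to $a$. By the definitions,
\begin{equation}\label{eq:rho}
|\rho|^2=|e|^2-(a\cdot e)^2=(m-1)\sh_j^2/\sigma_j^2,\qquad \rh_{i,j}=\sqrt{m-1}\,\rho_i/|\rho| .
\end{equation}
We put $\rh_{i,j}=0$ if $\rho=0$. The $e_i$ are i.i.d.\ with $Ee_i^4\le\kappa$. Given $\cF_j$, they are independent with mean zero and variance one. Hence $E(a\cdot e)^4\le3+m\kappa$, and
\[
E|\rho|^2=m-1,\qquad\Var|\rho|^2\le cm,\qquad E\sum_i\rho_i^4\le cm,\qquad E\Big(\sum_i\rho_i\Big)^2\le m .
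\]
By Chebyshev's inequality, the event $\{|\rho|^2<(m-1)/4\}$ has probability at most $c/m$. Off this event, $\sqrt{m-1}/|\rho|\le2$. On it, we use $\sum_i\rh_{i,j}^{\,2}\le m$. This gives
\[
P(\sh_j=0)\le c/m,\qquad E\sum_i\rh_{i,j}^{\,4}\le cm,\qquad E\Big|\sum_i\rh_{i,j}\Big|\le c\sqrt m .
\]

Now sum over $j\in J$, and let $L=\sum_{j\in J}(N-j)$. We have $L\ge N$ because $0\in J$, and $|J|\le\sqrt{2L}$ because the summands are distinct. The expected number of residuals lost to columns with $\sh_j=0$ is at most $c|J|$. So the pool has size $L(1+o_P(1))$, and by \eqref{eq:rho} so has its sum of squares. The sum of its elements is $O_P(\sqrt{|J|L})=o_P(L)$, and the sum of their fourth powers is $O_P(L)$. Thus, before standardization, the pool has mean $o_P(1)$, variance $1+o_P(1)$ and fourth moment $O_P(1)$. The claim follows.
\end{proof}

\section{Proofs of Section \ref{sec:main}}\label{app:proofs}

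\subsection{Proof of Theorem \ref{T:bench}}

Let $\xi_{i,j}=X_{i,j+1}-f_jX_{i,j}$. Given $\cQ_\infty$, the $\xi_{i,j}$ with $i\le j$ are centered and orthogonal, with variances $\sigma_j^2Q_i\prod_{k=i}^{j-1}f_k$. The series $\sum_{i\le j}\xi_{i,j}B_j$ has total conditional variance $V<\infty$, so it can be summed in any order in conditional $L^2$. Along row $i$ it telescopes to the $i$th term of $U$, where the infinite product exists by martingale convergence. Summing by columns instead, we get
\begin{equation}\label{eq:U}
U=\sum_j\eta_jB_j,\qquad\eta_j=\sum_{i\le j}\xi_{i,j}.
\end{equation}
Let $f^N=(f_0,\dots,f_{N-1},1,1,\dots)$. Applying \eqref{eq:rec} to $x=f^N$ and $t_j=\sum_{i\le j}X_{i,j}$ gives $U_N=B_{N-1}^{-1}\sum_{j<N}\eta_jB_j$, which tends to $U$ in conditional $L^2$. As $U_N$ involves only the rows $0,\dots,N$, its conditional laws given $\cQ_N$ and given $\cQ_\infty$ agree.

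Next, the two ways of applying \eqref{eq:tel} give
\begin{equation}\label{eq:W}
W_N=\sum_{j<N}(f_j-\fh_j)M_j(\fh)B_j(f^N)=\sum_{j<N}(f_j-\fh_j)M_jB_j(\fh).
\end{equation}
By \eqref{eq:mack} and $S_k\ge(N-k)\epsilon^k$, we have $E(\fh_k^{\,2}\mid\cF_k)\le f_k^2+\sigma_k^2\epsilon^{-k}$. These bounds have a finite product. Successive conditioning and Minkowski's inequality therefore give
\begin{equation}\label{eq:prod}
EM_j(\fh)^2\le c(j+1)^2,\qquad E\big(B_j(\fh)^2\mid\cF_{j+1}\big)\le c .
\end{equation}
Since $M_j(\fh)$ is $\cF_j$-measurable, the first sum in \eqref{eq:W} consists of martingale differences. By dominated convergence,
\[
EW_N^2\le c\sum_{j<N}\frac{(j+1)^2\sigma_j^2\epsilon^{-j}}{N-j}\longrightarrow0 .\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{T:proc}}\label{pf:proc}

It suffices to show that every subsequence has a further subsequence along which the assertions hold almost surely. So we may assume that \eqref{eq:sum} holds almost surely, and we fix such a realization of the data with $V<\infty$.

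Put $g_j=\fh_j+\sqrt{v_j}$. Then $E^*|f_j^*|\le g_j$ and $E^*f_j^{*2}\le g_j^2$. Both $\fh$ and $g$ satisfy the hypothesis of \eqref{eq:stab} with $\delta=\delta_N$. Also $E^*\sum_j|f_j^*-f_j|\le\delta_N$. Hence, for every $j$,
\begin{equation}\label{eq:conv}
P^*(A)\to1,\qquad f_j^*\to f_j\quad\text{and}\quad B_j(f^*)\to B_j\quad\text{in $P^*$-probability}.
\end{equation}

\emph{Variance.} Applying \eqref{eq:rec} to $x=f^*$ and $t_j=\sum_{i\le j}X^*_{i,j}$ gives
\begin{equation}\label{eq:Ustar}
U_N^*=\sum_{j<N}\eta_j^*B_j(f^*),\qquad\eta_j^*=\sum_{i\le j}(X^*_{i,j+1}-f_j^*X^*_{i,j}).
\end{equation}
Given $f^*$, the $\eta_j^*$ are martingale differences with variances $1_A\sh_j^2M_j(f^*)$. So the series is orthogonal and $E^*(U_N^*\mid f^*)=0$. By independence of the $f_j^*$, \eqref{eq:stab} and \eqref{eq:sum},
\[
E^*U_N^{*2}\le\sum_j\sh_j^2M_j(g)B_j(g)^2\le e^{3\delta_N}\sum_j\sh_j^2M_jB_j^2\longrightarrow V .
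\]

\emph{Convergence of the terms.} Let $q(u;m,v)$ be the quantile function of $H(m,v)$. Take independent uniform variables $u_{i,j}$, independent of the resampling for all $N$. On $A$, carry out Step 3 by the first of the recursions
\[
X^*_{i,j+1}=X^*_{i,j}\,q\big(u_{i,j};f_j^*,\sh_j^2/X^*_{i,j}\big),\qquad
X'_{i,j+1}=X'_{i,j}\,q\big(u_{i,j};f_j,\sigma_j^2/X'_{i,j}\big),
\]
both started at $X^*_{i,i}=X'_{i,i}=Q_i$. By Assumption \ref{A:fam}, $X'$ has the law of the true future claims given $\cQ_\infty$.

Weak convergence implies convergence of quantile functions at every continuity point of the limiting one. Since $u_{i,j}$ is independent of $X'_{i,j}$, it is almost surely a continuity point of the monotone function $q(\cdot\,;f_j,\sigma_j^2/X'_{i,j})$. Using \eqref{eq:conv} and $\sh_j^2\to\sigma_j^2$, induction on $j$ now gives $X^*_{i,j}\to X'_{i,j}$ in probability for all $i\le j$. So any finite collection of terms of \eqref{eq:Ustar} converges in distribution to the corresponding terms of \eqref{eq:U}.

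Lemma \ref{L:orth} yields $d_2(\cL^*(U_N^*),\cG_1)\to0$, and with it $\Var^*U_N^*\to V$. The last assertion follows from Theorem \ref{T:bench}.\hfill$\square$

\subsection{Proof of Theorem \ref{T:est}}

(i) Fix a realization as in Section \ref{pf:proc}. By \eqref{eq:tel} and \eqref{eq:fstar},
\begin{equation}\label{eq:Wstar}
W_N^*=\sum_{j<N}\sqrt{v_j}\,\zeta_j^*\,M_j(\fh)B_j(f^*).
\end{equation}
The centered factor $\zeta_j^*$ is independent of the rest of its own term and of all later terms. So the terms are centered and orthogonal, and
\begin{equation}\label{eq:Wvar}
E^*W_N^{*2}\le\sum_jv_jM_j(\fh)^2B_j(g)^2\le e^{4\delta_N}\sum_jv_jM_j^2B_j^2 .
\end{equation}
This tends to zero by \eqref{eq:sum}.

(ii) For fixed $j$, the Lyapunov sum of $\zeta_j^*$ is $E^*(r^*_{1,0})^4\sum_{i=j+1}^NX_{i,j}^2/S_j^2$. It tends to zero in probability, by Lemma \ref{L:res} and the law of large numbers. Choose the subsequence so that these limits and \eqref{eq:sum2} also hold almost surely. By Lyapunov's theorem, the independent variables $\zeta_j^*$ then converge in distribution to independent standard normal variables $\zeta_j$.

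By \eqref{eq:sum2}, \eqref{eq:stab} and \eqref{eq:conv}, the terms of $\sqrt N\,W_N^*$ in \eqref{eq:Wstar} converge jointly in distribution to those of $\sum_j\sigma_j\mu_j^{-1/2}M_jB_j\zeta_j$. This series has law $\mathcal N(0,\widetilde\Xi)$. By \eqref{eq:Wvar} and \eqref{eq:sum2}, $\limsup NE^*W_N^{*2}\le\widetilde\Xi$. Now apply Lemma \ref{L:orth}.

(iii) The distance $d_2$ is at least the difference of the means. So it suffices to show that $Y_N=\sqrt N\,E(W_N\mid\cQ_N)$ does not tend to zero in probability. Write $\|\cdot\|_p$ for the norm of $L^p(P)$. Take the second sum in \eqref{eq:W}, and use \eqref{eq:prod}, the independence of $M_j$ and $\fh_j$, \eqref{eq:mom} and \eqref{eq:mse}. This gives
\[
\|Y_N\|_2\le\sqrt N\,\|W_N\|_2\le c\sum_{j<N}(j+1)\sigma_j\sqrt{\frac N{N-j}}\le c\sum_j(j+1)^{3/2}\sigma_j<\infty .
\]

Let $T_N=N^{-1/2}\sum_{i=0}^N(Q_i-\mu_i)$. For $i\le j$, the variable $Q_i$ is $\cF_j$-measurable. For $j<i\le N$, we have $E(Q_i\mid\cF_{j+1})=X_{i,j+1}\prod_{l=j+1}^{i-1}f_l$. Therefore
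\[
E\Big[(\fh_j-f_j)\sum_{i=0}^NQ_i\,\Big|\,\cF_j\Big]=\sum_{i=j+1}^N\frac{\sigma_j^2X_{i,j}}{S_j}\prod_{l=j+1}^{i-1}f_l\ \ge\ \sigma_j^2 .
\]
Insert this into the first sum in \eqref{eq:W}. Every $j$ contributes with the same sign, and keeping only $j=0$ gives
\[
E(Y_NT_N)=E\Big(W_N\sum_{i=0}^NQ_i\Big)\le-\sigma_0^2 .
\]

Let $T_N'$ be the analogous centered sum of the variables $\min(Q_i,K)$. The $Q_i$ are independent, so $\|T_N-T_N'\|_2^2\le2E(\sup_jX_{0,j}-K)_+^2$. By \eqref{eq:mom}, we can fix $K$ with $|E(Y_NT_N')|\ge\sigma_0^2/2$ for all $N$. Since $T_N'$ is bounded in $L^4$, H\"older's inequality keeps $\|Y_N\|_{4/3}$ away from zero. A sequence bounded in $L^2$ that tends to zero in probability also does so in $L^{4/3}$. Hence $Y_N$ does not tend to zero in probability.\hfill$\square$

\subsection{Proof of Theorem \ref{T:main}}

Given the data, $W_N^*$ is a function of $f^*$, and $E^*(U_N^*\mid f^*)=0$. So the two parts are uncorrelated. By the triangle inequality,
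\begin{align*}
d_2\big(\cL^*(U_N^*+W_N^*),\cG_1\big)&\le d_2\big(\cL^*(U_N^*),\cG_1\big)+(E^*W_N^{*2})^{1/2},\\
d_2\big(\cL(U_N+W_N\mid\cQ_N),\cG_1\big)&\le d_2\big(\cL(U_N\mid\cQ_N),\cG_1\big)+E(W_N^2\mid\cQ_N)^{1/2}.
\end{align*}
The right sides tend to zero in probability by Theorems \ref{T:proc}, \ref{T:est}(i) and \ref{T:bench}.\hfill$\square$

\section{Two counterexamples}\label{app:ex}

This appendix justifies Remark \ref{rem:compare} and is not used in the proofs above. In both examples, $X_{i,0}-1$ is standard exponential.

\subsection{The process part without the support condition}\label{ex:1}

Let $f_j=1$ and $\sigma_j^2=4^{-j}$, and let $H$ be the log-normal family. Then
\[
E(F_{i,j}^p\mid X_{i,j}=x)=(1+\sigma_j^2/x)^{p(p-1)/2}.
\]
By induction, every $X_{i,j}$ has finite moments of all positive and negative integer orders. So the assumptions listed in Theorem SJ-4.8 hold.

Taking $p=1/2$ in Markov's inequality gives $P(F_{0,j}>1/8\mid X_{0,j})\le\sqrt8\,(X_{0,j}/\sigma_j^2)^{1/8}$. Let $A_k$ be the event that $X_{0,0}\le2$ and $F_{0,j}\le1/8$ for all $j<k$. Each $A_k$ has positive probability, and $X_{0,k}/\sigma_k^2\le2^{1-k}$ on $A_k$. Hence $\sum_kP(A_{k+1}^c\mid A_k)<\infty$, so $p_0=P(\bigcap_kA_k)>0$. It follows that $P(X_{N,N-1}\le\sigma_{N-1}^2)\ge p_0$ for all $N\ge2$.

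Since $\sh_{N-1}=0$, we have $f^*_{N-1}=F_{N,N-1}$ and $\eta^*_{N-1}=0$. By \eqref{eq:Ustar}, $\Var^*U_N^*=F_{N,N-1}^2V_N'$, where $V_N'$ depends only on the data other than $X_{N,N}$. The same is true of $V_N=\sum_{j<N}\sigma_j^2M_j$, which tends to $V\in[1,\infty)$.

If $\Var^*U_N^*\pto V$, then $F_{N,N-1}^2V_N'/V_N\pto1$. But given the other data, $\log F_{N,N-1}$ is normal, and its variance is at least $\log2$ with probability at least $p_0$. This is a contradiction. So the convergence of variances claimed in Theorem SJ-4.8 fails, and hence so does the $d_2$-convergence.

\subsection{The estimation part for $\epsilon=1$}\label{ex:2}

Let $\sigma_j=j^{-5/4}$ for $j\in\{2,4,8,\dots\}$, and $\sigma_j=2^{-j}$ otherwise. Put $f_j=1+\sigma_j$ and
\[
F_{i,j}=f_j+\sigma_je_{i,j}/\sqrt{X_{i,j}},
\]
where the $e_{i,j}+1$ are independent standard exponential variables. Then $X_{i,j}\ge1$, and $F_{i,j}$ has support $(1,\infty)$. Assumptions \ref{A:claims}, \ref{A:par} and \ref{A:kurt} hold with $\epsilon=1$, as does SJ-2.5.

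We check the remaining conditions of SJ-4.9. First, $\sup_{j<N}\fh_j/f_j\le1+\delta_N=O_P(1)$. Second, in the notation of \eqref{eq:rho}, the vector $e$ is now independent of $a$ and has all moments. Markov's inequality for fourth powers gives
\[
P(|\rho|^2<m/4)\le P(|e|^2<m/2)+P\big((a\cdot e)^2>m/4\big)\le cm^{-2}.
\]
Also $|\rho|\ge|u\cdot e|$ for a unit vector $u\perp a$ chosen as a function of $a$. Given $a$, the density of $u\cdot e$ is at most $\sqrt m$, so $P(|\rho|\le t)\le2t\sqrt m$. Summing the first bound over large $m$ and the second over the remaining $m$ yields $\sup_{j\le N-2}\sigma_j^2/\sh_j^2=O_P(1)$. So all assumptions of Theorem SJ-4.10 hold.

Now let $j=N-2$ run through the powers of two. Obtain $W_N^{**}$ from $W_N^*$ by replacing $\zeta_j^*$ with a copy $\zeta_j^{**}$ that is independent under $P^*$. By \eqref{eq:tel},
\[
\sqrt N\,(W_N^*-W_N^{**})=\sqrt{Nv_j}\;M_j(f^*)B_j(f^*)\,(\zeta_j^*-\zeta_j^{**}).
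\]
We work under the joint law of data and resampling. Since $S_j$ has only two terms, $1/v_j=O_P(j^{5/2})$. Since $M_j\ge j+1$, \eqref{eq:stab} shows that $M_j(f^*)B_j(f^*)\ge j/2$ with probability tending to one. So the factor in front of $\zeta_j^*-\zeta_j^{**}$ is at least $j^{1/4}/O_P(1)$.

The Paley--Zygmund inequality gives $P^*(|\zeta_j^*-\zeta_j^{**}|>1)\ge1/E^*(\zeta_j^*-\zeta_j^{**})^4$, and this fourth moment is $O_P(1)$ by Lemma \ref{L:res}. Hence $\sqrt N\,W_N^*$ is not bounded in probability. This rules out the Gaussian limit claimed in Theorem SJ-4.10.

\end{document}
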